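# A short proof of the Khanh–Tien theorem on Bergman–Toeplitz operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Khanh and Tien characterized the boundedness, essential norm and Schatten class membership of the Toeplitz operator with symbol $K(w,w)^{-\alpha}\operatorname{dist}(w,\partial\Omega)^{\beta}$ on several classes of pseudoconvex domains of finite type. We give a short proof, starting from the classical pointwise estimates for the Bergman kernel. The proof covers a larger range of weights. It also shows that the Schatten criterion is necessary and sufficient for every exponent $s>0$ and all $\alpha,\beta\ge0$.

## 1. Introduction

Let $\Omega\subset\mathbb C^n$ be a smoothly bounded pseudoconvex domain of one of the following kinds:

- (a) strongly pseudoconvex;
- (b) of finite type in $\mathbb C^2$;
- (c) convex of finite type;
- (d) decoupled of finite type;
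- (e) of finite type, with a Levi form that has only one degenerate eigenvalue or has comparable eigenvalues.

Let $K$ be the Bergman kernel and $P:L^2\to A^2$ the Bergman projection. Put
$$\kappa(z)=K(z,z),\qquad \delta(z)=\operatorname{dist}(z,\partial\Omega).$$
Integrals are taken with respect to Lebesgue measure, and $|E|$ is the volume of $E$. The space $L^p_a$ has norm $\|f\|_{p,a}=(\int_\Omega|f|^p\delta^a)^{1/p}$, and $p'$ is the exponent conjugate to $p$. The Toeplitz operator with symbol $\varphi$ is
$$T_\varphi f(z)=\int_\Omega K(z,w)\varphi(w)f(w)\,dw .$$
The essential norm $\|T\|_e$ is the distance from $T$ to the compact operators. The Schatten class $S_s$ consists of the compact operators whose singular values $\sigma_j$ satisfy $\sum\sigma_j^s<\infty$.

**Theorem.** *Let $\alpha,\beta\ge0$, $1<p\le q<\infty$ and $-1<a<q/p'$. Put*
$$\psi=\kappa^{-\alpha}\delta^\beta,\qquad \theta=\frac1p-\frac1q,\qquad M=\psi\,\kappa^{\theta}\delta^{-a\theta},\qquad 
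\Gamma=\left(\frac{p'+q}{(1+a)(1-ap'/q)}\right)^{\frac1{p'}+\frac1q}.$$
*There are constants $C=C(\Omega)$ and $c=c(\Omega,\alpha,\beta,a)>0$ such that the following hold.*

1. *$T_\psi:L^p_a\to L^q_a$ is bounded if and only if $M$ is bounded, and*
$$c\sup_\Omega M\le\|T_\psi\|\le C\,\Gamma\sup_\Omega M .$$
2. *If $M$ is bounded, then*
$$c\limsup_{z\to\partial\Omega}M(z)\le\|T_\psi\|_e\le C\,\Gamma\limsup_{z\to\partial\Omega}M(z).$$
*In particular, $T_\psi$ is compact if and only if $M\to0$ at $\partial\Omega$.*
3. *For every $s>0$, the operator $T_\psi:L^2\to L^2$ belongs to $S_s$ if and only if $\kappa^{1-s\alpha}\delta^{s\beta}\in L^1(\Omega)$.*

### Previous results

Čučković and McNeal [CM] proved $L^p$–$L^q$ bounds for the symbols $\delta^\beta$ on strongly pseudoconvex domains. Abate, Raissy and Saracco [ARS] showed that these bounds are sharp. Khanh, Liu and Thuc [KLT] treated the symbols $\kappa^{-\alpha}$ on the domains (a)–(e), with $a=0$.

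The theorem above contains the main theorem of Khanh and Tien [KT, Theorem 1.1]. Their statement assumes in addition that $a<2(p-1)$. In part 3 it assumes that $T_\psi$ is compact, and for $s<1$ it gives only sufficiency, under the condition $2\alpha+\beta<2$. I know of no other proof of their full theorem.

Later work treats positive measure symbols on $A^2$. Chen, Ouyang and Tang [COT] obtain essential norm estimates and $S_s$ criteria for $s\ge1$ on domains with bounded intrinsic geometry, using lattices and Carleson measures. On convex domains of finite type, Li, Long and Wang [LLW] extend a criterion of Xiao, Yang and Yuan from $s\ge1$ to all $s>0$. In case (c), part 3 can also be deduced from their result. Their proof uses lattices, finite-rank Taylor approximation, atomic estimates and a probabilistic selection.

### What is new

The main contribution is the proof, which has three steps.

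- **The upper bound** is one application of Hölder's inequality on all of $\Omega$. It needs only an integral estimate for the first power of $|K|$, which we prove. The local operators, partition of unity and estimates for higher powers of $|K|$ in [KT] are not needed.
- **The lower bounds** for the norm and the essential norm come from one test function, which has modulus one on a small polydisc and vanishes elsewhere. No $L^p_a$ norm of the kernel is estimated. This removes the condition $a<2(p-1)$.
- **The Schatten criterion**, in both directions and for all $s>0$ at once, follows from Bessel's inequality and two uses of Jensen's inequality. The underlying statement, Proposition 3, holds on any bounded domain. It uses no Berezin transform, lattice or off-diagonal estimate, and it replaces Section 5 and the Appendix of [KT].

The last step also repairs a point in [KT], where $T_\psi$ is treated as a positive operator on $L^2$. Its restriction to $A^2$ is positive. On $L^2$, however, $T_\psi1$ is holomorphic while $T_\psi^*1=\psi$, so $T_\psi$ is self-adjoint only when $\psi$ is constant. We work with $T_\psi T_\psi^*$ instead.

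The individual tools are classical. Lemma 1(ii) is an estimate of Forelli–Rudin type. Section 3 is a direct form of the off-diagonal Schur test, which goes back to Okikiolu, with the same power of $\delta$ as in [KT]. Section 5 uses Bergman's doubly orthogonal systems, and applies Jensen's inequality in the manner of the Berezin–Lieb inequalities.

## 2. Kernel estimates

In Sections 2 and 3, the constants in $\lesssim$ and $\approx$ depend only on $\Omega$. Fix a smooth defining function $\rho$, so that $-\rho\approx\delta$ on $\Omega$. We use the elementary facts
$$\kappa(z)=\sup\{|h(z)|^2:h\in A^2,\ \|h\|_2\le1\}\ge\frac1{|\Omega|},\qquad 
\int_\Omega\delta^{-t}\lesssim\frac1{1-t}\quad(0<t<1).$$

### The classical input

Apart from textbook facts, we quote only the following standard description of the kernel, on which [KT] also rests.

First, $K$ is bounded away from the boundary diagonal of $\overline\Omega\times\overline\Omega$, since it extends smoothly off that diagonal [Ke, Bo].

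Second, there is $r_0>0$ with the following property. For $z\in\Omega$ with $\delta(z)\le r_0$ and for $0<r\le r_0$, there are uniformly bi-Lipschitz holomorphic coordinates $\zeta$ centred at $z$, which may depend on $r$, and a polydisc
$$Q(z,r)=\{|\zeta_j|<\tau_j(z,r),\ 1\le j\le n\},\qquad \tau_1\approx r,\quad r\lesssim\tau_j\lesssim1,$$
such that:

- **(G1)** On $Q(z,r)$ we have $|\rho-\rho(z)|\lesssim r$ and $\partial\rho/\partial\operatorname{Re}\zeta_1\gtrsim1$.
- **(G2)** $|Q(z,r/2)|\approx|Q(z,r)|$ and $\kappa(z)\approx|Q(z,\delta(z))|^{-1}$.
- **(G3)** For $w\in\Omega$, we have $|K(z,w)|\lesssim|Q(z,r)|^{-1}$ if $r=\delta(z)$ or $w\notin Q(z,r)$.

The sources are [F] for (a), [Ca, NRSW] for (b), [M2] for (c), [M1] for (d), and [Ch1–Ch4] for (e). For the choice of coordinates in (c), see also [NPT]. Unified statements appear in [HWW, §2] for (a)–(d), and in [KLT, Theorem 4.1 and its proof] for (a)–(e). In the notation of [KLT], $\tau_j^{-1}=\sum_k(A_{jk}/r)^{1/k}$ for $j\ge2$.

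The estimate (G3) is usually written, near the boundary diagonal, as
$$|K(z,w)|\lesssim|Q(z,R)|^{-1},\qquad R=\delta(z)+\delta(w)+\inf\{r':w\in Q(z,r')\}.$$
This gives our form because $R\gtrsim r$ in both cases of (G3), and the polydiscs increase with $r$ up to constants.

### Three consequences

**Lemma 1.**

(i) *$|K(z,w)|\lesssim\min\{\kappa(z),\kappa(w)\}$ for all $z,w\in\Omega$.*

(ii) *For $z\in\Omega$ and $0<t<1$,*
$$\int_\Omega|K(z,w)|\,\delta(w)^{-t}\,dw\lesssim\frac{\delta(z)^{-t}}{t(1-t)} .$$

(iii) *Every $z\in\Omega$ has a neighbourhood $E_z\subset\Omega$ with $|E_z|\approx1/\kappa(z)$, on which $\delta\approx\delta(z)$ and $\kappa\lesssim\kappa(z)$, and such that*
$$|h(z)|\lesssim\Big(\kappa(z)\int_{E_z}|h|^b\Big)^{1/b}\qquad\text{for $h$ holomorphic on $\Omega$ and }1\le b<\infty. \tag{1}$$

*Proof.* By symmetry, for (i) it suffices to show that $|K(z,w)|\lesssim\kappa(z)$.

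If $\delta(z)>r_0$, then $|K(z,\cdot)|\lesssim1\approx\kappa(z)$. All three claims follow, with $E_z$ the ball of radius $r_0/2$ about $z$. So assume $\delta(z)\le r_0$.

(i) Apply (G3) with $r=\delta(z)$, and then (G2).

(ii) Let $Q_k=Q(z,\ell_k)$, where $\ell_k=2^k\delta(z)$ for $0\le k\le N$, and $N$ is the largest index with $\ell_N\le r_0$. Then
$$|K(z,w)|\lesssim1+\sum_{k=0}^N\frac{\mathbf 1_{Q_k}(w)}{|Q_k|}.$$
Indeed, if $Q_k$ is the first of these polydiscs to contain $w$, then (G3) and (G2) give $|K(z,w)|\lesssim|Q_k|^{-1}$. If none contains $w$, then $|K(z,w)|\lesssim|Q_N|^{-1}\lesssim1$.

By (G1), on $Q_k\cap\Omega$ we may replace the variable $\operatorname{Re}\zeta_1$ by $x=-\rho$, and $0<x\le C\ell_k$ there. The other $2n-1$ real variables range over a set of measure $\approx|Q_k|/\ell_k$. Hence
$$\frac1{|Q_k|}\int_{Q_k\cap\Omega}\delta^{-t}\lesssim\frac1{\ell_k}\int_0^{C\ell_k}x^{-t}\,dx\lesssim\frac{2^{-kt}\,\delta(z)^{-t}}{1-t}.$$
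Sum over $k$, using $\sum_k2^{-kt}\lesssim1/t$. The remaining term is $\int_\Omega\delta^{-t}\lesssim\delta(z)^{-t}/(1-t)$.

(iii) By (G1), we can fix an integer $m=m(\Omega)\ge0$ such that $|\rho-\rho(z)|\le|\rho(z)|/2$ on $Q=Q(z,2^{-m}\delta(z))$. Then $Q\subset\Omega$, and $\delta\approx\delta(z)$ on $Q$. Let $E_z$ be the concentric polydisc with half the radii. By (G2), $|E_z|\approx1/\kappa(z)$. The mean value property and Hölder's inequality give (1).

For $w\in E_z$, the coordinate translate of $E_z$ centred at $w$ lies in $Q$. The mean value property on this translate gives $|h(w)|^2\lesssim\kappa(z)\|h\|_2^2$ for all $h\in A^2$. Thus $\kappa(w)\lesssim\kappa(z)$. ∎

Since $\alpha,\beta\ge0$, the symbol $\psi$ is bounded, and (iii) gives a constant $c_0=c_0(\Omega,\alpha,\beta)>0$ with
$$\psi\ge c_0\,\psi(z)\quad\text{on }E_z. \tag{2}$$

## 3. The upper bound

**Proposition 2.** *Let $p,q,a,\theta,\Gamma$ be as in the Theorem. If $\varphi$ is measurable and $|\varphi|\kappa^\theta\delta^{-a\theta}\le A$, then $\|T_\varphi\|_{L^p_a\to L^q_a}\lesssim\Gamma A$.*

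*Proof.* We may assume $A=1$. Let $\|f\|_{p,a}=1$ and put $u=|f|^p\delta^a$, so that $\int u=1$. Define
$$t=\frac{p'(1+a)}{p'+q},\qquad\text{so that}\qquad \frac aq=\frac t{p'}-\frac{1-t}q .$$
The hypothesis $-1<a<q/p'$ says exactly that $0<t<1$. Put $\Lambda=1/(t(1-t))$.

We have $|\varphi f|\le\kappa^{-\theta}\delta^{-a/q}u^{1/p}$. By Lemma 1(i), $|K(z,w)|\kappa(w)^{-\theta}\lesssim|K(z,w)|^{1-\theta}$. Since $\frac1{p'}+\frac1q+\theta=1$, it follows that
$$|K(z,\cdot)\,\varphi f|\lesssim\big(|K(z,\cdot)|\,\delta^{-t}\big)^{1/p'}\,\big(|K(z,\cdot)|\,\delta^{1-t}u\big)^{1/q}\,u^{\theta}.$$
The last factor is absent if $\theta=0$. By Hölder's inequality and Lemma 1, the integral defining $T_\varphi f(z)$ converges absolutely, and
$$\delta(z)^{a/q}\,|T_\varphi f(z)|\lesssim\Lambda^{1/p'}\Big(\delta(z)^{-(1-t)}\int_\Omega|K(z,w)|\,\delta(w)^{1-t}u(w)\,dw\Big)^{1/q}.$$
By Tonelli's theorem and Lemma 1(ii) with $1-t$ in place of $t$, the integral in $z$ of the expression in parentheses is $\lesssim\Lambda\int u=\Lambda$. Therefore $\|T_\varphi f\|_{q,a}\lesssim\Lambda^{1/p'+1/q}$. This is at most $\Gamma$, because
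$$\Lambda=\Big(\frac1{p'}+\frac1q\Big)\frac{p'+q}{(1+a)(1-ap'/q)}\qquad\text{and}\qquad\frac1{p'}+\frac1q\le1. \qquad ∎$$

## 4. Proof of parts 1 and 2

In this section, implicit constants may also depend on $\alpha,\beta,a$.

**A test function.** For $z\in\Omega$, let $g_z$ be a measurable function that vanishes off $E_z$, has modulus one on $E_z$, and satisfies $K(z,w)g_z(w)=|K(z,w)|$ there. By (2), and by (1) with $h=K(\cdot,z)$ and $b=1$,
$$T_\psi g_z(z)=\int_{E_z}|K(w,z)|\,\psi(w)\,dw\gtrsim\psi(z).$$
The function $T_\psi g_z$ is holomorphic. So Lemma 1(iii), with $b=q$, gives
$$|T_\psi g_z(z)|\lesssim\kappa(z)^{1/q}\delta(z)^{-a/q}\,\|T_\psi g_z\|_{q,a},\qquad 
\|g_z\|_{p,a}\approx\kappa(z)^{-1/p}\delta(z)^{a/p}.$$
Hence the unit vectors $f_z=g_z/\|g_z\|_{p,a}$ satisfy
$$\|T_\psi f_z\|_{q,a}\ge c\,M(z)\qquad(z\in\Omega). \tag{3}$$
Proposition 2 and (3) prove part 1.

**Essential norm, lower bound.** The unit vector $f_z$ is supported where $\delta\lesssim\delta(z)$. Since $p'<\infty$, Hölder's inequality shows that $f_z\to0$ weakly in $L^p_a$ as $z\to\partial\Omega$. For every compact $S:L^p_a\to L^q_a$ we therefore have $\|Sf_z\|_{q,a}\to0$. By (3),
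$$\|T_\psi-S\|\ge c\limsup_{z\to\partial\Omega}M(z).$$

**Essential norm, upper bound.** Let $\psi_\varepsilon=\psi\mathbf 1_{\{\delta\ge\varepsilon\}}$. By Lemma 1(i), $T_{\psi_\varepsilon}$ maps the unit ball of $L^p_a$ to a uniformly bounded family of holomorphic functions on $\Omega$. Since $\delta^a\in L^1$, Montel's theorem and dominated convergence show that $T_{\psi_\varepsilon}:L^p_a\to L^q_a$ is compact. By Proposition 2,
$$\|T_\psi\|_e\le\|T_{\psi-\psi_\varepsilon}\|\le C\,\Gamma\sup_{\{\delta<\varepsilon\}}M .$$
Letting $\varepsilon\to0$ gives the upper bound. The compactness criterion follows, since the continuous function $M$ is bounded whenever it tends to $0$ at $\partial\Omega$. ∎

## 5. Schatten classes

**Proposition 3.** *Let $\Omega$ be any bounded domain, and let $\varphi$ be a bounded, positive, measurable function on $\Omega$. Suppose that*
$$\varphi(z)^2|h(z)|^2\le B\,\kappa(z)\int_\Omega\varphi^2|h|^2\qquad(h\in A^2,\ z\in\Omega), \tag{4}$$
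*and that $T=T_\varphi$ is compact on $L^2$, with nonzero singular values $\sigma_j$. Then for every $s>0$,*
$$B^{-s/2}\int_\Omega\varphi^s\kappa\ \le\ \sum_j\sigma_j^s\ \le\ B\int_\Omega\varphi^s\kappa .$$

*Proof.* The compact positive operator $TT^*=P\varphi^2P$ vanishes on $(A^2)^\perp$ and is injective on $A^2$. So $A^2$ has an orthonormal basis $(e_j)$ with $TT^*e_j=\sigma_j^2e_j$. The functions $\varphi e_j$ are then mutually orthogonal, and
$$\int_\Omega\varphi^2|e_j|^2=\sigma_j^2,\qquad\sum_j|e_j|^2=\kappa .$$
Fix $z$ and apply (4) to $h=\sum_{j\le N}\sigma_j^{-2}\,\overline{e_j(z)}\,e_j$. Both $h(z)$ and $\int\varphi^2|h|^2$ equal $\sum_{j\le N}\sigma_j^{-2}|e_j(z)|^2$. Letting $N\to\infty$, we obtain the Bessel inequality
$$\sum_j\frac{\varphi(z)^2}{\sigma_j^2}\,|e_j(z)|^2\le B\,\kappa(z). \tag{5}$$

*Upper bound.* Jensen's inequality for the probability measure $|e_j(z)|^2\,dz$ gives
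$$\sigma_j^{2+s}=\Big(\int_\Omega\varphi^2|e_j|^2\Big)^{1+s/2}\le\int_\Omega\varphi^{2+s}|e_j|^2 .$$
Divide by $\sigma_j^2$, sum over $j$, and use (5):
$$\sum_j\sigma_j^s\le\int_\Omega\varphi^s\sum_j\frac{\varphi^2}{\sigma_j^2}|e_j|^2\le B\int_\Omega\varphi^s\kappa .$$

*Lower bound.* For fixed $z$, the weights $\pi_j=|e_j(z)|^2/\kappa(z)$ sum to $1$. The function $x\mapsto x^{-s/2}$ is convex and decreasing, so Jensen's inequality and (5) give
$$\sum_j\pi_j\,\frac{\sigma_j^s}{\varphi(z)^s}\ge\Big(\sum_j\pi_j\,\frac{\varphi(z)^2}{\sigma_j^2}\Big)^{-s/2}\ge B^{-s/2}.$$
That is, $\sum_j\sigma_j^s|e_j|^2\ge B^{-s/2}\varphi^s\kappa$ on $\Omega$. Now integrate. ∎

**Proof of part 3.** The symbol $\psi$ satisfies (4), by (2) and by (1) with $b=2$.

Suppose $\alpha+\beta>0$. Near the boundary, (G2) gives $\kappa\gtrsim\delta^{-2}$, so $\psi\to0$ at $\partial\Omega$. By part 2 with $p=q=2$ and $a=0$, the operator $T_\psi$ is compact on $L^2$. Proposition 3 now gives the criterion, since $\psi^s\kappa=\kappa^{1-s\alpha}\delta^{s\beta}$.

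If $\alpha=\beta=0$, then $T_\psi=P$ is not compact and $\int\kappa=\dim A^2=\infty$, so both conditions fail. This completes the proof of the Theorem. ∎

**Remark.** The same criterion holds for the restriction of $T_\psi$ to $A^2$. Indeed, $P\psi P=T_{\sqrt\psi}\,T_{\sqrt\psi}^{\,*}$, so one applies part 3 with $(\alpha/2,\beta/2,2s)$ in place of $(\alpha,\beta,s)$.

## References

[ARS] M. Abate, J. Raissy, A. Saracco, *Toeplitz operators and Carleson measures in strongly pseudoconvex domains*, J. Funct. Anal. 263 (2012), 3449–3491.

[Bo] H. P. Boas, *Extension of Kerzman's theorem on differentiability of the Bergman kernel function*, Indiana Univ. Math. J. 36 (1987), 495–499.

[Ca] D. W. Catlin, *Estimates of invariant metrics on pseudoconvex domains of dimension two*, Math. Z. 200 (1989), 429–466.

[Ch1] S. Cho, *Boundary behavior of the Bergman kernel function on some pseudoconvex domains in $\mathbb C^n$*, Trans. Amer. Math. Soc. 345 (1994), 803–817.

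[Ch2] S. Cho, *Estimates of the Bergman kernel function on certain pseudoconvex domains in $\mathbb C^n$*, Math. Z. 222 (1996), 329–339.

[Ch3] S. Cho, *Estimates of the Bergman kernel function on pseudoconvex domains with comparable Levi form*, J. Korean Math. Soc. 39 (2002), 425–437.

[Ch4] S. Cho, *Boundary behavior of the Bergman kernel function on pseudoconvex domains with comparable Levi form*, J. Math. Anal. Appl. 283 (2003).

[CM] Ž. Čučković, J. D. McNeal, *Special Toeplitz operators on strongly pseudoconvex domains*, Rev. Mat. Iberoam. 22 (2006), 851–866.

[COT] W. Chen, H. Ouyang, X. Tang, *Toeplitz operators on Bergman spaces of bounded domains with bounded intrinsic geometry*, arXiv:2612.14332.

[F] C. Fefferman, *The Bergman kernel and biholomorphic mappings of pseudoconvex domains*, Invent. Math. 26 (1974), 1–65.

[HWW] Z. Huo, N. A. Wagner, B. D. Wick, *A Békollè–Bonami class of weights for certain pseudoconvex domains*, arXiv:2001.08302.

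[Ke] N. Kerzman, *The Bergman kernel function. Differentiability at the boundary*, Math. Ann. 195 (1972), 149–158.

[KLT] T. V. Khanh, J. Liu, P. T. Thuc, *Bergman–Toeplitz operators on weakly pseudoconvex domains*, Math. Z. 291 (2019), 591–607.

[KT] T. V. Khanh, P. T. Tien, *Bergman–Toeplitz operators between weighted $L^p$-spaces on weakly pseudoconvex domains*, arXiv:1911.03185.

[LLW] M. Li, J. Long, L. Wang, *Small exponent Schatten class Toeplitz operators on convex domains of finite type*, arXiv:2609.22908.

[M1] J. D. McNeal, *Local geometry of decoupled pseudoconvex domains*, in Complex Analysis (Wuppertal, 1991), Aspects Math. E17, Vieweg, 1991, 223–230.

[M2] J. D. McNeal, *Estimates on the Bergman kernels of convex domains*, Adv. Math. 109 (1994), 108–139.

[NPT] N. Nikolov, P. Pflug, P. J. Thomas, *On different extremal bases for $\mathbb C$-convex domains*, arXiv:0912.4828.

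[NRSW] A. Nagel, J.-P. Rosay, E. M. Stein, S. Wainger, *Estimates for the Bergman and Szegő kernels in $\mathbb C^2$*, Ann. of Math. 129 (1989), 113–149.
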